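\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Determination of a potential from a vortex dipole]{A short proof of the determination of a potential from vortex dipole dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai and Zhou proved that the exit times and exit positions of a vortex dipole determine all derivatives of the background potential at a strictly convex boundary point, and hence determine a real-analytic potential. We give a short constructive proof. A single difference quotient recovers the gradient of the potential on an open set accumulating at the boundary point. For the local result, no prior knowledge of the potential is needed.
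\end{abstract}

\maketitle

\section{Introduction}
This note concerns the recovery of a potential $Q\in C^\infty(\R^2)$ from the motion of two vortices $a_\pm$ of opposite charge. Their positions satisfy
\begin{equation}\label{ode}
\left\{\begin{aligned}
\dot a_+&=K(a_+-a_-)+\nabla^\perp Q(a_+),\\
\dot a_-&=K(a_+-a_-)-\nabla^\perp Q(a_-),
\end{aligned}\right.
\qquad K(u):=\frac{u^\perp}{\pi|u|^2},
\end{equation}
where $u^\perp=(u_2,-u_1)$ and $\nabla^\perp Q=(\nabla Q)^\perp$. Kurzke, Marzuola and Spirn \cite{KMS} derived this law of motion from an inhomogeneous Gross--Pitaevskii equation.

Lai, Shankar, Spirn and Uhlmann \cite{LSSU} solved the inverse problem for nearly flat potentials, using measurements of the center of the dipole. Lai and Zhou \cite{LZ} measured the two vortices separately. With no flatness assumption, they recovered the derivatives of $Q$ at a strictly convex boundary point, and then $Q$ itself in the analytic case. Our purpose is to give a simpler proof of their two theorems.

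\subsection{Problem setup and main results}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. Write
$$X(s,z)=(a_+(s,z),a_-(s,z))$$
for the solution of \eqref{ode} with initial state $z=(x,y)$. For $x\in\p\Omega$ and $y\notin\Omega$, $y\ne x$, let $\tau_+(z)\ge0$ be the time at which $a_+$ first leaves $\overline\Omega$. The measurement is
$$\mathcal S(z)=\big(\tau_+(z),\,X(\tau_+(z),z)\big),$$
except that the final position of $a_-$ is withheld if it lies in $\Omega$. Only very short trajectories will be used, so trapping and collisions play no role.

The convexity hypothesis is that of \cite[Definition 1.1]{LZ}.

\begin{definition}\label{def}
The boundary is strictly convex at $p\in\p\Omega$ with respect to $Q$ if $p$ has an open neighborhood $N_p$ with the following property. If $q\in N_p\setminus\Omega$, $q\neq p$, and $\dot a_+(0,p,q)$ is tangent to $\p\Omega$, then $a_+(s,p,q)\notin\overline\Omega$ for all sufficiently small $s\neq0$.
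\end{definition}

Given an open neighborhood $W$ of $p$ and $\delta>0$, put $B=(W\cap\p\Omega)\times(W\setminus\overline\Omega)$. The \emph{local data} are
$$\mathcal D=\{(z,\tau,z')\in B\times(0,\delta)\times B:\ \mathcal S(z)=(\tau,z')\}.$$

\begin{theorem}[Boundary determination]\label{local}
Suppose $\p\Omega$ is strictly convex at $p$ with respect to $Q\in C^\infty(\R^2)$. For every $W$ and $\delta$, the local data $\mathcal D$ determine $\p^\alpha Q(p)$ for all $|\alpha|\ge1$, through formulas \eqref{gradient} and \eqref{jet} below.
\end{theorem}

\begin{theorem}[Global determination]\label{global}
Suppose $\p\Omega$ is strictly convex at some point with respect to $Q\in C^\infty(\R^2)$. Let $\widetilde\Omega\supset\overline\Omega$ be any bounded connected open set such that $Q$ is real-analytic in $\widetilde\Omega$ and known outside it. For every open $U\supset\overline\Omega$, the values of $\mathcal S(x,y)$ with $y\in U\setminus\Omega$ determine $Q$ in $\widetilde\Omega$.
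\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{LZ}. There $\Omega$ is convex, $\widetilde\Omega$ has the form $\{\operatorname{dist}(\cdot,\Omega)<\sigma\}$, and the local theorem also requires that $Q$ be known outside $\widetilde\Omega$ and that $W$ reach beyond the closure of $\widetilde\Omega$. The set $\mathcal D$ is part of the data specified after \cite[Theorem 1.1]{LZ}.

\subsection{Methodology}
The proof in \cite{LZ}, the only earlier one we know, starts from the Stefanov--Uhlmann integral identity \cite{SU}. It obtains the derivatives of $Q$ of order $k+1$ inductively, by differentiating that identity $2k+1$ times.

We use the negative vortex as a probe instead. While $a_+$ crosses $\Omega$ in a very short time, $a_-$ makes a short, measured step outside $\Omega$. In the limit this gives the velocity of $a_-$, and hence $\nabla Q$ at its position. The positions reached in this way include an \emph{open} set with $p$ in its closure, so all higher derivatives follow at once. No integral identity or induction is needed.

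Two ingredients are present in \cite{LZ}. Its authors remark that knowing $Q$ just outside $\Omega$ would give the boundary jet by continuity. Also, $\nabla^\perp Q(a_-)$ appears in their first-order calculation \cite[Section 3.2.1]{LZ}, where it is treated as a known term. The new point is that the data determine this term on an open set. Lemma~\ref{approx} adapts the differential inequality used in \cite[Section 3]{BCGS} to prove Bishop's convexity theorem \cite{Bi}, and the analytic continuation step is the one in \cite{LZ}. None of these results is assumed below.

Section~\ref{sec:prelim} contains two lemmas on tangential trajectories. Theorems~\ref{local} and~\ref{global} are proved in Sections~\ref{sec:jet} and~\ref{sec:global}. Our proof starts $a_-$ near $p$, whereas the proof in \cite{LZ} starts it only where $Q$ is known. Appendix~\ref{app}, which is not needed for the theorems, gives a short uniqueness proof for that choice of measurements too.

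\section{Preliminary analysis}\label{sec:prelim}

\subsection{Tangential states}
After a translation and a rotation, $p=0$ and, near $p$,
$$\Omega=\{\rho<0\},\qquad \rho(x)=f(x_1)-x_2,\qquad f(0)=f'(0)=0.$$
The boundary is parametrized by $\gamma(t)=(t,f(t))$. From now on $x$ is near $p$ and $y\notin\overline\Omega$.

Let $V$ be the vector field of \eqref{ode}, and regard $\rho$ as a function of the state $z=(x,y)$. Thus $V\rho(z)$ and $V^2\rho(z)$ are the first two derivatives of $\rho(a_+(s,z))$ at $s=0$. Since $\nabla\rho=\gamma'(x_1)^\perp$,
\begin{equation}\label{Vrho}
V\rho(x,y)=\gamma'(x_1)\cdot\left(\frac{x-y}{\pi|x-y|^2}+\nabla Q(x)\right).
\end{equation}
The inversion $u\mapsto u/|u|^2$ is a diffeomorphism of $\R^2\setminus\{0\}$, so $\nabla_y(V\rho)\neq0$. As $\rho$ depends only on $x$, the differentials of $\rho$ and $V\rho$ are independent. Hence \emph{$\rho$ and $V\rho$ can be taken as two of four local coordinates on the space of states}. Set
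$$G=\{\rho=V\rho=0\},\qquad G_+=G\cap\{V^2\rho>0\}.$$
From a state in $G$, the vortex $a_+$ starts tangentially to $\p\Omega$. From a state in $G_+$, it also bends away from $\Omega$ to second order.

\subsection{Trajectories near a convex boundary point}
Definition~\ref{def} allows contact of higher order. The first lemma serves only to cover this possibility.

\begin{lemma}\label{approx}
If $q\in N_p\setminus\overline\Omega$ and $(p,q)\in G$, then $(p,q)\in\overline{G_+}$.
\end{lemma}

\begin{proof}
Otherwise $V^2\rho\le0$ on $G$ near $(p,q)$. The mean value theorem in the above coordinates then gives $V^2\rho\le C(|\rho|+|V\rho|)$ near $(p,q)$. By Definition~\ref{def}, the function $r(s)=\rho(a_+(s,p,q))$ is positive for small $s>0$. It therefore satisfies
$$r''\le C(r+|r'|),\qquad r(0)=r'(0)=0.$$
Put $m=\max(r',0)$. Then $h=r^2+m^2$ is $C^1$, $h(0)=0$, and
$$h'=2rr'+2mr''\le 2rm+2Cm(r+m)\le(1+3C)h.$$
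Gronwall's inequality gives $h=0$ for small $s>0$, contradicting $r>0$.
\end{proof}

\begin{lemma}\label{short}
Every $z\in G_+$ is a limit of states $z_n\in\{\rho=0\}$ such that $0<\tau_+(z_n)\to0$ and $a_+(s,z_n)\in\Omega$ for $0<s<\tau_+(z_n)$.
\end{lemma}

\begin{proof}
Choose $z_n\to z$ with $\rho(z_n)=0$ and $V\rho(z_n)=-1/n$, and put $r_n(s)=\rho(a_+(s,z_n))$. By continuity there are $c,s_0>0$ such that $r_n''\ge2c$ on $[0,s_0]$ for all large $n$. So $r_n$ is strictly convex, is negative for small $s>0$, and satisfies $r_n(s)\ge cs^2-s/n$. It therefore changes sign exactly once, at a time in $(0,1/(cn)]$. That time is $\tau_+(z_n)$.
\end{proof}

\section{Recovery of the boundary jet}\label{sec:jet}

\subsection{The reconstruction formula}
Call a point $y$ \emph{visible} if there are triples $(z_n,\tau_n,z_n')\in\mathcal D$ with $\tau_n\to0$ and $z_n\to(x,y)\in B$ for some $x$. Write $z_n=(x_n,y_n)$ and $z_n'=(x_n',y_n')$. The quotient $(y_n'-y_n)/\tau_n$ is the average of $\dot a_-$ over a trajectory that shrinks to the state $(x,y)$, and $x\ne y$. The second equation of \eqref{ode} therefore gives
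\begin{equation}\label{gradient}
\nabla^\perp Q(y)=K(x-y)-\lim_{n\to\infty}\frac{y_n'-y_n}{\tau_n}.
\end{equation}
Let $E$ be the interior of the set of visible points. For any smooth potential, both $E$ and $\nabla Q|_E$ are thus read off from $\mathcal D$.

\subsection{Proof of Theorem~\ref{local}}
It suffices to show that $p\in\overline E$. Indeed, $\nabla Q$ is known on the open set $E$, hence so are all its derivatives, and then
\begin{equation}\label{jet}
\p^\alpha Q(p)=\lim_{E\ni y\to p}\p^\alpha Q(y),\qquad|\alpha|\ge1.
\end{equation}

Clearing the denominator in \eqref{Vrho}, we see that a state $(\gamma(t),y)$ with $y\notin\overline\Omega$ lies in $G$ exactly when $g(t,y)=0$, where
\begin{align*}
g(t,y)&:=\gamma'(t)\cdot\big(\gamma(t)-y+\pi|\gamma(t)-y|^2\,\nabla Q(\gamma(t))\big)\\
&\phantom{:}=t-y_1+O(t^2+|y|^2).
\end{align*}
The function $g$ is smooth in a full neighborhood of $(0,0)$. By the implicit function theorem, its zeros near $(0,0)$ form a smooth graph $t=t(y)$ over an open disc $D$ centered at $p$. Put $x(y)=\gamma(t(y))$, and take $D$ so small that $D\subset W\cap N_p$ and $x(D)\subset W$. The set
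$$E_0=\{y\in D\setminus\overline\Omega:\ V^2\rho(x(y),y)>0\}$$
is open, and its points are visible by Lemma~\ref{short}. Hence $E_0\subset E$.

The equation $g(0,q)=0$ reads $q_1=\pi\,\p_1Q(p)\,|q|^2$. It describes a circle or a line crossing $\p\Omega$ orthogonally at $p$, so it has solutions $q\in D\setminus\overline\Omega$ arbitrarily close to $p$. For each of them, Lemma~\ref{approx} gives states in $G_+$ converging to $(p,q)$. These states eventually lie on the graph, so they have the form $(x(y),y)$ with $y\in E_0$. Thus $q\in\overline{E_0}$, and letting $q\to p$ gives $p\in\overline E$. \qed

\section{Global recovery of real-analytic potentials}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{global}]
Apply Theorem~\ref{local} with $W=U$. It gives the Taylor series of $\nabla Q$ at a point of $\p\Omega\subset\widetilde\Omega$. Since $Q$ is analytic on the connected set $\widetilde\Omega$, this determines $Q$ there up to an additive constant. The constant is fixed by continuity, because $Q$ is known on the nonempty set $\p\widetilde\Omega$.
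\end{proof}

\appendix
\section{Measurements with the negative vortex in the known region}\label{app}

The proof in \cite{LZ} uses only states near one tangential state $(p,q)$, with $Q$ known near $q$. Uniqueness for these data also follows quickly from Section~\ref{sec:prelim}. The argument combines a form of the identity of \cite{SU} with the sign argument along short geodesics from \cite{LSU}.

\begin{proposition}
Let $p$ and $q$ be as in Lemma~\ref{approx}. Suppose $\widehat Q\in C^\infty(\R^2)$ agrees with $Q$ near $q$, and the two measurement maps agree near $(p,q)$. Then $\p^\alpha\widehat Q(p)=\p^\alpha Q(p)$ for all $|\alpha|\ge1$.
\end{proposition}

\begin{proof}
Choose an open product neighborhood $\mathcal N$ of $(p,q)$ in which both hypotheses hold. Let $\Gamma\subset\p\Omega$ be the projection of $G_+\cap\mathcal N$ to the first factor. Since $\nabla_y(V\rho)\neq0$, the implicit function theorem shows that $\Gamma$ is open in $\p\Omega$. By Lemma~\ref{approx}, $p\in\overline\Gamma$. So it suffices to prove that $F=\nabla^\perp(Q-\widehat Q)$ vanishes to infinite order on $\Gamma$.

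Assume that the derivatives of $F$ of order less than $k$ vanish on $\Gamma$, which is vacuous for $k=0$. Fix $z=(x,y)\in G_+\cap\mathcal N$. By Taylor's formula, $F=\rho^kF_k$ near $x$ with $F_k$ smooth. We must show that $F_k(x)=0$.

Take $z_n\to z$ from Lemma~\ref{short} and put $\tau_n=\tau_+(z_n)$. Let $\widehat V$ and $\widehat X$ be the vector field and flow for $\widehat Q$. For large $n$, the difference $Z(s)=X(s,z_n)-\widehat X(s,z_n)$ vanishes at $s=0$ and at $s=\tau_n$. Since $F=0$ near $y$,
$$\dot Z=AZ+\big(F(a_+),0\big),\qquad A=\int_0^1D\widehat V(\widehat X+\theta Z)\,d\theta,$$
where $a_+=a_+(s,z_n)$, and $A$ is bounded on $[0,\tau_n]$ uniformly in $n$. Let $\dot M=-MA$ with $M(0)=I$, so that $M=I+O(\tau_n)$. Integrating the derivative of $MZ$ gives
$$0=\int_0^{\tau_n}\rho(a_+)^k\,M(s)\big(F_k(a_+),0\big)\,ds.$$
The weight $\rho(a_+)^k$ is nonzero and of one sign on $(0,\tau_n)$. Dividing by its integral and letting $n\to\infty$ yields $F_k(x)=0$.
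\end{proof}

\end{document}
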